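\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fG}{\mathfrak G}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\ep}{\epsilon}
\newcommand{\nop}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pser}[1]{[\![#1]\!]}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\CT}{CT}

\begin{document}
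\title{Quasi-modularity of $q$-traces via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong-Minh and Mozgovoy proved that a product of admissible operators on a bosonic Fock space has a quasi-modular normalized $q$-trace, also in the presence of an exponential insertion.
We give a short algebraic proof of their theorem, including the weight bound, the statement for fields and the case of superspaces.
The main observation is that, modulo commutators, the exponential insertion absorbs the admissible operators one at a time.
What remains is a one-point function, which is a polynomial in Eisenstein series.
No constant term theorem and no theory of elliptic functions is required.
\end{abstract}

\maketitle

\section*{Introduction}

Tautological integrals over Hilbert schemes of points and $q$-brackets of shifted symmetric functions can be written as graded traces on a Fock space.
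Hong-Minh and Mozgovoy \cite{HM} found a single theorem that accounts for the quasi-modularity of such series.
The aim of this note is to prove it by a simpler method.

Let $V$ be the Fock space of a quadratic superspace $H$.
Admissible fields are normally ordered polynomials in the derivatives of the free boson fields $\phi_a(z)$, $a\in H$, and admissible operators are their zero modes.
An even vector $\alpha\in H$, possibly zero, determines the field $W(z)=\nop{e^{\phi_\alpha(z)}}$ and the normalized trace
\[
\tau_W(f)=\frac{\str_q(W(z_0)f)}{\str_q(W(z_0))}.
\]
The theorem of \cite[\S4.4]{HM}, which is Theorem~\ref{main} below, consists of two assertions.
On a product of admissible fields of total weight at most $w$, the value of $\tau_W$ is quasi-elliptic of weight at most $w$.
On a product of admissible operators of total weight at most $w$, it is quasi-modular of weight at most $w$.

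The first assertion is a form of Wick's theorem, and the difficulty lies in the second.
In \cite{HM} it is deduced from the first by a constant term theorem for quasi-elliptic functions of several variables.
The proof of that theorem uses the quasi-periodicity of the theta function, a shift of contours, and Laurent expansions along the polar divisors.

We bypass this step by eliminating the operators before any trace is computed:
\[
\text{product of operators}
\xrightarrow{\ \text{commutators}\ }
\text{one zero mode}
\xrightarrow{\ \text{trace}\ }
\text{Eisenstein series}.
\]
An admissible operator $o(P)$ is given by a polynomial $P$.
Moving it past $W$ translates a variable of $P$, up to a term that is a single zero mode.
If $\alpha\ne0$, then every polynomial is a finite difference with respect to this translation.
Hence cyclicity of the trace removes one operator from the product.
This step is the identity \eqref{key}, in which $q$ does not appear.
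The case $\alpha=0$ follows by adding a line to $H$.
The only fact about modular forms that we use is that Eisenstein series belong to $\bQ[E_2,E_4,E_6]$.

Several ingredients come from earlier work.
Constant terms of elliptic and quasi-elliptic functions are computed by solving a difference equation in Goujard--M\"oller \cite[\S5]{GM}, Oberdieck--Pixton \cite[Appendix~A]{OP} and \cite[\S3]{HM}.
Lemma~\ref{shift} borrows this device, in the form given in \cite[\S3.2]{HM}, and applies it to a polynomial ring.
Lemma~\ref{comm} is the commutator formula for zero modes (cf.\ \cite{Zhu}) in the case of an exponential vertex operator, and we prove it by the usual operator product computation (cf.\ \cite{Kac}).
Lemma~\ref{wick} is proved by the standard method of moving a mode around the trace, as in \cite{Zhu} and \cite[\S3]{ACCX}.
Our contribution is the reduction in Theorem~\ref{reduction}, which we have not seen elsewhere.

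There are other approaches to special cases and variants of the theorem.
The case of one operator and $\alpha=0$ is due to Dong--Mason--Nagatomo \cite{DMN}.
Addabbo--Keller \cite{AK} treat products of zero modes in holomorphic vertex operator algebras, using a generalized Zhu recursion and quasi-Jacobi forms.
Qin's conjecture on Hilbert schemes, the principal application in \cite{HM}, was also proved by Alekseev--Chakravarty--Choi--Xu \cite{ACCX}, who rely on the constant term theorem of \cite{GM}, and by Wang--Zhou \cite{WZ}, who use equivariant localization.

Section~\ref{sec:fock} fixes notation.
Section~\ref{sec:red} reduces a product of operators to one zero mode.
Section~\ref{sec:qm} computes traces of fields and completes the proof.
Section~\ref{sec:app} recalls how the theorem is applied.

\subsection*{AI Declaration}
The argument and the text of this note were produced by an LLM.

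\section{Fock spaces and admissible operators}\label{sec:fock}

\subsection{Fock space and \texorpdfstring{$q$}{q}-traces}
Let $H$ be a finite-dimensional superspace over $\bQ$ with a non-degenerate, even, supersymmetric form $(-,-)$.
Ordinary quadratic spaces are the purely even case.
We denote parity by $p$ and put
\[
\ep(f,g)=(-1)^{p(f)p(g)},\qquad [f,g]=fg-\ep(f,g)gf .
\]
Elements are taken to be of pure parity whenever a sign depends on them.

For $a\in H$ and $n\ne0$, consider the Heisenberg operators $a_n$.
They are linear in $a$, have degree $-n$ and parity $p(a)$, and satisfy
\[
[a_m,b_n]=m\delta_{m,-n}(a,b).
\]
They act on the Fock space $V=V(H)=\bigoplus_{N\ge0}V_N$, the free supercommutative algebra on the $a_{-n}$ with $n>0$.
The operators $a_n$ with $n>0$ kill $1\in V_0$.

For an operator $f$ of degree zero, let $\str_q(f)=\sum_Nq^N\str(f|_{V_N})$.
We set $\str_q=0$ in the other degrees and apply $\str_q$ to formal series coefficientwise.
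If $f$ and $g$ have degrees $-n$ and $n$, then $\str(fg|_{V_N})=\ep(f,g)\str(gf|_{V_{N+n}})$.
Therefore
\begin{equation}\label{cyc}
\str_q([f,g])=(1-q^n)\str_q(fg)\qquad\text{whenever }\deg g=n .
\end{equation}

\subsection{Fields and zero modes}
For $a\in H$, the free boson field $\phi_a=\phi_a^{[0]}$ and its descendants are
\[
\phi_a^{[k]}(z)=\sum_{n\ne0}n^{k-1}a_{-n}z^n,\qquad k\ge0 .
\]
The Heisenberg relations give
\begin{equation}\label{contr}
[\phi_b^{[l]}(z),a_{-n}]=(-1)^{l-1}(b,a)\,n^lz^{-n},\qquad n\ne0 .
\end{equation}
For a linear combination $A$ of these fields, write $A=A_++A_-$, where $A_+$ contains the positive powers of $z$ and $A_-$ the negative ones.
In a normally ordered product $\nop{A_1\cdots A_m}$ all parts $(A_i)_+$ are moved to the left, with Koszul signs.
This product is supersymmetric in its factors.
For even $A$ we put $\nop{e^A}=e^{A_+}e^{A_-}$.

Let $\cP$ be the free supercommutative algebra on symbols $a^{[k]}$ of weight $k$, where $k\ge1$ and the dependence on $a\in H$ is linear.
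Let $\cP^{\le w}$ be the span of the monomials of weight at most $w$.
For even $\alpha\in H$, define linear maps $Y_\alpha$ and $o_\alpha$ on $\cP$ by
\begin{gather*}
Y_\alpha\bigl(a_1^{[k_1]}\cdots a_m^{[k_m]},z\bigr)
=e^{\phi_\alpha(z)_+}\,
\nop{\phi_{a_1}^{[k_1]}(z)\cdots\phi_{a_m}^{[k_m]}(z)}\,
e^{\phi_\alpha(z)_-},\\
o_\alpha(P)=[z^0]\,Y_\alpha(P,z),
\end{gather*}
where $a_1,\dots,a_m$ are vectors of $H$.
The coefficient of $z^n$ in $Y_\alpha(P,z)$ is a well-defined operator of degree $n$, since only finitely many of its terms act nontrivially on each $V_N$.
We write
\[
Y=Y_0,\qquad o=o_0,\qquad \cO_\alpha^{\le w}=o_\alpha(\cP^{\le w}).
\]

\begin{definition}[See {\cite[\S4.4]{HM}}]
The \emph{admissible fields} and the \emph{admissible operators} of weight at most $w$ are the fields $Y(P,z)$ and the operators $o(P)$ with $P\in\cP^{\le w}$.
\end{definition}

From now on we fix an even $\alpha\in H$ and put
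\[
W(z)=Y_\alpha(1,z),\qquad
Z=\str_q(W(z_0))\in1+q\bQ\pser q,\qquad
\tau_W(f)=\frac{\str_q(W(z_0)f)}{Z}.
\]
For $\alpha=0$ we have $W=1$, and $\tau_W$ is the ordinary normalized $q$-trace.

\section{Reduction theorem}\label{sec:red}

\subsection{Shift automorphism}
Let $\sigma$ be the algebra automorphism of $\cP$ given by
\[
\sigma(a^{[k]})=a^{[k]}+\delta_{k,1}(a,\alpha).
\]
It preserves parity and the subspaces $\cP^{\le w}$.

\begin{lemma}\label{shift}
If $\alpha\ne0$, then $\cP^{\le w}\subset(1-\sigma)\cP^{\le w+1}$.
\end{lemma}
\begin{proof}
By non-degeneracy, $H$ has a homogeneous basis $(e_i)$ with $(e_i,\alpha)=\delta_{i,1}$.
Then $\sigma$ sends the even generator $y=e_1^{[1]}$ to $y+1$ and fixes all other generators $e_i^{[k]}$.
The space $\cP^{\le w}$ is spanned by the elements $M\binom yj$, where $M$ is a monomial of weight at most $w-j$ in the other generators.
We have $M\binom yj=(\sigma-1)\bigl(M\binom y{j+1}\bigr)$.
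\end{proof}

\subsection{Commutators of zero modes}

\begin{lemma}\label{comm}
For $P\in\cP^{\le v}$ and $Q\in\cP^{\le w}$, we have
\[
o_\alpha(Q)\,o(P)-\ep(P,Q)\,o(\sigma P)\,o_\alpha(Q)\in\cO_\alpha^{\le v+w-1}.
\]
In particular, the case $\alpha=0$ gives
$[\cO_0^{\le v},\cO_0^{\le w}]\subset\cO_0^{\le v+w-1}$.
\end{lemma}
\begin{proof}
We may take $P=\prod_{i\ge1}a_i^{[k_i]}$ and $Q=\prod_{j\ge1}b_j^{[l_j]}$ to be monomials.
Adjoin supercommuting scalars $s_i,t_j$ of square zero, with the parities of the vectors $a_i,b_j$.
Put $t_0=1$, $b_0=\alpha$, $l_0=0$, and consider the even fields and scalars
\[
A(z)=\sum_{i\ge1}s_i\phi_{a_i}^{[k_i]}(z),\qquad
B(z)=\sum_{j\ge0}t_j\phi_{b_j}^{[l_j]}(z),\qquad
c_{ij}=(-1)^{l_j-1}(t_jb_j,s_ia_i).
\]
By \eqref{contr},
\begin{align*}
[B(z)_-,A(uz)_+]&=\sum_{i,j}c_{ij}\sum_{n>0}n^{k_i+l_j-1}u^n,\\
[A(uz)_-,B(z)_+]&=-\sum_{i,j}c_{ij}\sum_{n<0}n^{k_i+l_j-1}u^n .
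\end{align*}
The function $u/(1-u)$ expands as $\sum_{n>0}u^n$ at $0$ and as $-1-\sum_{n<0}u^n$ at $\infty$.
Hence the first commutator is the expansion of $\gamma(u)$ at $0$ and the second is the expansion of $\gamma(u)-c$ at $\infty$, where
\[
\gamma(u)=\sum_{i,j}c_{ij}\,(u\partial_u)^{k_i+l_j-1}\frac u{1-u},\qquad
c=\sum_{i:\,k_i=1}s_i(a_i,\alpha).
\]
We have $e^fe^g=e^{[f,g]}e^ge^f$ when $[f,g]$ is a scalar.
So the two series
\begin{equation}\label{two}
[z^0]\;\nop{e^{B(z)}}\;\nop{e^{A(uz)}},\qquad
[z^0]\;e^c\,\nop{e^{A(uz)}}\;\nop{e^{B(z)}}
\end{equation}
are the expansions at $u=0$ and at $u=\infty$, respectively, of
\[
R(u)=e^{\gamma(u)}\,[z^0]\;\nop{e^{B(z)+A(uz)}}.
\]

Here $e^{\gamma}$ is a polynomial in $\gamma$, since the $s_i$ are nilpotent, and the other factor is a Laurent polynomial in $u$ on each $V_N$.
Thus the matrix entries of $R(u)$ are rational functions with poles only at $0,1,\infty$.
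The residues of $R(u)\,du/u$ sum to zero.
Using the coordinate $u=e^x$ at $u=1$, we see that the constant terms of the two expansions satisfy
\begin{equation}\label{res}
\CT_0R-\CT_\infty R=-[x^{-1}]\,R(e^x).
\end{equation}

Take the coefficient of $\mu=\prod_{j}t_j\prod_is_i$ in \eqref{res}.
The factor $e^c$ in \eqref{two} replaces $P$ by $\sigma P$, and interchanging $\prod s_i$ and $\prod t_j$ produces $\ep(P,Q)$.
So the left side gives the operator in the statement, up to an overall sign.
On the right side, Taylor's formula gives
\[
R(e^x)=o_\alpha\biggl(\exp\Bigl(\gamma(e^x)+\sum_{j\ge1}t_jb_j^{[l_j]}
+\sum_{i\ge1}\sum_{m\ge0}\frac{x^m}{m!}s_ia_i^{[k_i+m]}\Bigr)\biggr).
\]
Assign the weights $-k_i,-l_j,-1$ to $s_i,t_j,x$.
The $(i,j)$ term of $\gamma(e^x)$ has a pole of order at most $k_i+l_j$ at $x=0$, so every term of the exponent has weight at most $0$.
The same then holds for the exponential.
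Since $\mu x^{-1}$ has weight at least $1-v-w$, its coefficient in the exponential lies in $\cP^{\le v+w-1}$.
\end{proof}

\subsection{Reduction to one zero mode}

\begin{theorem}[Reduction theorem]\label{reduction}
Assume that $\alpha\ne0$.
Let $T_0\in\cO_\alpha^{\le w_0}$, and let $T_i\in\cO_0^{\le w_i}$ for $1\le i\le r$.
Then there exists $T\in\cO_\alpha^{\le w_0+\dots+w_r}$ such that
\[
\str_q(T_0T_1\cdots T_r)=\str_q(T).
\]
\end{theorem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
We may assume that all $T_i$ have pure parity.
By Lemma~\ref{shift}, there is $P\in\cP^{\le w_1+1}$ of the same parity as $T_1$ such that
\[
T_1=S'-S,\qquad S'=o(P),\qquad S=o(\sigma P).
\]
Put $U=T_2\cdots T_r$ and $\ep=\ep(S,T_0)$.
The Leibniz rule for $[S,T_0U]$ gives
\begin{equation}\label{key}
T_0T_1U=(T_0S'-\ep ST_0)\,U-T_0\,[S,U]+\ep\,[S,T_0U].
\end{equation}
The last term has zero $q$-trace by \eqref{cyc}, since all operators have degree zero.
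In the middle term, $[S,U]=\sum_{i=2}^r\pm T_2\cdots[S,T_i]\cdots T_r$.
By Lemma~\ref{comm},
\[
T_0S'-\ep ST_0\in\cO_\alpha^{\le w_0+w_1},\qquad
[S,T_i]\in\cO_0^{\le w_1+w_i}.
\]
Thus the first two terms on the right of \eqref{key} are sums of products of the original form, with $r-1$ admissible operators and the same bound on the total weight.
The induction hypothesis applies to each of them.
\end{proof}

\section{Traces and quasi-modularity}\label{sec:qm}

\subsection{Special series}
For $k\ge1$, put
\[
F_k=\sum_{n>0}\frac{n^{k-1}q^n}{1-q^n}\in\bQ\pser q,\qquad
\Phi_k(z)=-\sum_{n\ne0}\frac{n^{k-1}z^n}{1-q^n}\in\bQ\lser z\pser q .
\]
For even $k$, let $E_k=1-\frac{2k}{B_k}F_k$ be the Eisenstein series of weight $k$, where $B_k$ is the Bernoulli number.
Let $\QM=\bQ[E_2,E_4,E_6]$ be the algebra of quasi-modular forms, and let $\QM^{\le w}$ be the span of the monomials of weight at most $w$.
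For even $k\ge4$, the series $E_k$ is a polynomial of weight $k$ in $E_4,E_6$ with rational coefficients (see \cite[Ch.~VII]{Serre}).
Hence
\begin{equation}\label{eis}
F_k\in\QM^{\le k}\qquad\text{for even }k\ge2 .
\end{equation}

Let $\cC_r\subset\bQ\lser{z_0}\cdots\lser{z_r}\pser q$ be the algebra generated by $E_2,E_4,E_6$ and the series $\Phi_k(z_j/z_i)$ for $0\le i<j\le r$.
Give $\Phi_k$ weight $k$, and let $\cC_r^{\le w}$ be the span of the monomials of weight at most $w$.
This is the filtered algebra of quasi-elliptic functions of \cite[\S3.2]{HM}, with functions identified with their expansions.
In particular, $\cC_0^{\le w}=\QM^{\le w}$.

\subsection{Traces of fields}
Only the case $r=0$ of the next lemma is needed for operators.
The general case has the same proof and gives the assertion about fields.

\begin{lemma}\label{wick}
Let $P_0,\dots,P_r\in\cP$ be monomials of total weight $w$.
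Then
\[
\str_q\bigl(Y_\alpha(P_0,z_0)\,Y(P_1,z_1)\cdots Y(P_r,z_r)\bigr)\in Z\cdot\cC_r^{\le w}.
\]
\end{lemma}
\begin{proof}
We use induction on $w$.
If $w=0$, then all $P_i=1$ and the trace is $Z$.
Otherwise, after dropping trailing factors equal to $1$, we may write $P_r=P'a^{[k]}$, possibly with $r=0$.
Let $G=G_0L$ be the product of fields with $P_r$ replaced by $P'$, where $L$ is the field at $z_r$.
By the definition of normal ordering, the original field at $z_r$ is
\[
L\,\phi_a^{[k]}(z_r)_-+\ep(L,a)\,\phi_a^{[k]}(z_r)_+\,L
=\sum_{n\ne0}n^{k-1}z_r^n\bigl(La_{-n}-\delta_{n>0}[L,a_{-n}]\bigr).
\]
By \eqref{cyc}, the required trace equals
\[
\sum_{n\ne0}n^{k-1}z_r^n
\left(\frac{\str_q([G,a_{-n}])}{1-q^n}-\delta_{n>0}\str_q\bigl(G_0[L,a_{-n}]\bigr)\right).
\]

By \eqref{contr} and the Leibniz rule, $[G,a_{-n}]$ is a finite sum of terms
\[
\pm(b,a)\,n^lz_i^{-n}\,G',
\]
with signs independent of $n$.
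There is one term for each factor $b^{[l]}$ of the monomial at $z_i$, where $G'$ is obtained from $G$ by deleting this factor.
The exponential contributes one more term, with $(b,l,i)=(\alpha,0,0)$ and $G'=G$.
The terms with $i=r$ add up to $G_0[L,a_{-n}]$.

In every case $\str_q(G')\in Z\cdot\cC_r^{\le w-k-l}$ by induction.
After summation over $n$, the coefficient of $\pm(b,a)\str_q(G')$ is
\begin{align*}
\sum_{n\ne0}\frac{n^{k+l-1}(z_r/z_i)^n}{1-q^n}&=-\Phi_{k+l}(z_r/z_i)&&\text{if }i<r,\\
\sum_{n\ne0}n^{k+l-1}\Bigl(\frac1{1-q^n}-\delta_{n>0}\Bigr)&=\bigl(1+(-1)^{k+l}\bigr)F_{k+l}&&\text{if }i=r.
\end{align*}
Both series lie in $\cC_r^{\le k+l}$, the second by \eqref{eis}.
\end{proof}

\subsection{Quasi-modularity theorem}

\begin{theorem}[Hong-Minh--Mozgovoy]\label{main}
Let $H$ be a quadratic superspace over $\bQ$, let $\alpha\in H$ be even, and let $W(z)=\nop{e^{\phi_\alpha(z)}}$.
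Put $w=w_1+\dots+w_r$.
\begin{enumerate}
\item For admissible fields $\cT_i$ of weight at most $w_i$, we have
\[\tau_W\bigl(\cT_1(z_1)\cdots\cT_r(z_r)\bigr)\in\cC_r^{\le w}.\]
\item For admissible operators $T_i$ of weight at most $w_i$, we have
\[\tau_W(T_1\cdots T_r)\in\QM^{\le w}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This is Lemma~\ref{wick} with $P_0=1$.

(2) Suppose first that $\alpha\ne0$.
The $T_i$ have degree zero, so only the zero mode $o_\alpha(1)$ of $W$ contributes to the trace.
By Theorem~\ref{reduction}, there is $Q\in\cP^{\le w}$ with
\[
Z\cdot\tau_W(T_1\cdots T_r)
=\str_q\bigl(o_\alpha(1)\,T_1\cdots T_r\bigr)
=\str_q\bigl(o_\alpha(Q)\bigr)
=\str_q\bigl(Y_\alpha(Q,z_0)\bigr).
\]
This lies in $Z\cdot\QM^{\le w}$ by Lemma~\ref{wick} with $r=0$.

Now let $\alpha=0$.
Consider the orthogonal sum $H'=H\oplus\bQ\alpha'$, where $\alpha'$ is even and $(\alpha',\alpha')=1$.
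On $V(H')=V(H)\otimes V(\bQ\alpha')$, the operator $T_i\otimes1$ is admissible of weight at most $w_i$, and $W'=\nop{e^{\phi_{\alpha'}}}$ acts on the second factor.
The trace over the second factor cancels in the normalization.
Hence $\tau_W(T_1\cdots T_r)=\tau_{W'}(T_1\cdots T_r\otimes1)$, and the first case applies.
\end{proof}

\begin{example}
Let $H=\bQ a$ with $(a,a)=1$, and let $\alpha=\lambda a\ne0$.
The degree operator on $V$ is $\mathbf d=o(y^2/2)$, where $y=a^{[1]}$.
We have $\sigma y=y+\lambda$ and
\[
\frac{y^2}2=P-\sigma P,\qquad
P=-\frac{y^3}{6\lambda}+\frac{y^2}4-\frac{\lambda y}{12}.
\]
Formula \eqref{res} gives
\[
o_\alpha(1)\,o(P)-o(\sigma P)\,o_\alpha(1)=\tfrac12\,o_\alpha\bigl(y^2+\lambda a^{[2]}\bigr).
\]
The recursion in Lemma~\ref{wick} gives $\str_qo_\alpha(y^2)=2F_2Z$ and $\str_qo_\alpha(a^{[2]})=-2\lambda F_2Z$.
Therefore $\tau_W(\mathbf d)=(1-\lambda^2)F_2$.
This agrees with $q\partial_q\log Z$ for the known value $Z=\prod_{n>0}(1-q^n)^{\lambda^2-1}$.
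\end{example}

\section{Applications}\label{sec:app}

The deductions in this section are those of \cite[\S5]{HM}.
They use only the statement of Theorem~\ref{main}.

\subsection{Hilbert schemes}
Let $X$ be a smooth projective complex surface.
For a vector bundle $E$ on $X$, let $E^{[n]}$ be the tautological bundle on the Hilbert scheme $X^{[n]}$.

\begin{corollary}[Qin's conjecture]
Assume that $K_X$ is numerically trivial.
For vector bundles $E_1,\dots,E_r$ on $X$ and $w=\sum_i(k_i+2)$, we have
\[
\frac{\sum_nq^n\int_{X^{[n]}}\ch_{k_1}(E_1^{[n]})\cdots\ch_{k_r}(E_r^{[n]})\,c(T_{X^{[n]}})}
{\sum_nq^n\int_{X^{[n]}}c(T_{X^{[n]}})}\in\QM^{\le w}.
\]
\end{corollary}
\begin{proof}
Let $H=H^*(X,\bQ)$ with $(a,b)=-\int_Xab$.
Then $K_X=0$ in $H$, and $V_n\cong H^*(X^{[n]},\bQ)$ by \cite{Gro,Nak}.
Let $\Xi_n\subset X^{[n]}\times X$ be the universal subscheme.
For $a\in H^d(X,\bQ)$, let $G_k(a,n)$ be the part of degree $d+2k$ of
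$p_{1*}\bigl(\ch(\cO_{\Xi_n})\,p_2^*(a\td X)\bigr)$,
and let $\fG_k(a)$ act on $V_n$ by multiplication by this class.
By Grothendieck--Riemann--Roch, $\ch_k(E^{[n]})=\sum_{j=0}^kG_{k-j}(\ch_jE,n)$.

The theorem of Carlsson--Okounkov \cite[Theorem~1]{CO}, in the form of \cite[Lemma~3.2]{QY}, states that for $\alpha=1\in H^0(X,\bQ)$,
\[
\sum_nq^n\int_{X^{[n]}}\prod_iG_{k_i}(a_i,n)\cdot c(T_{X^{[n]}})
=\str_q\Bigl(W(z_0)\prod_i\fG_{k_i}(a_i)\Bigr).
\]
Write the push-forward of $a$ along the diagonal $X\to X^m$ as $\sum b_1\otimes\dots\otimes b_m$, and put
$P_{m,j}(a)=\sum b_1^{[1+j]}b_2^{[1]}\cdots b_m^{[1]}\in\cP^{\le m+j}$.
For $K_X=0$, the formula of Li--Qin--Wang \cite[Theorem~4.6]{LQW} reads
\[
\fG_k(a)=o\left(-\frac{P_{k+2,0}(a)}{(k+2)!}
+\frac{kP_{k,2}(c_2(X)a)-2P_{k,0}(c_2(X)a)}{24\,k!}\right),
\]
where the second fraction is omitted for $k=0$.
So $\fG_k(a)$ is admissible of weight at most $k+2$, and Theorem~\ref{main}(2) applies.
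\end{proof}

\subsection{Zero modes and \texorpdfstring{$q$}{q}-brackets}
The other two applications in \cite{HM} are instances of Theorem~\ref{main}(2) with $\alpha=0$.
The zero mode of a state of degree $d$ in the Heisenberg vertex algebra is admissible of weight at most $d$ \cite[\S5.2]{HM}, so products of zero modes have quasi-modular normalized traces.
In rank one, the operator with eigenvalues given by the shifted symmetric function $Q_k$ is admissible of weight at most $k$ \cite[\S5.3]{HM}.
This yields the quasi-modularity of the $q$-brackets of Bloch--Okounkov \cite{BO}, with an upper bound on the weight.

\end{document}
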